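\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Balanced hyperbolic solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the existence of balanced hyperbolic metrics, in the sense of Marouani and Popovici, on solvmanifolds with an invariant complex structure. In contrast with the K\"ahler case, we show that examples exist in every complex dimension $n\geq 3$. For $n\neq 4$ they can be chosen with trivial canonical bundle and universal cover $\C^n$. We characterize the $2$-step solvable examples in every dimension by the weights of the adjoint representation, and we classify the underlying Lie algebras and complex structures of all the examples of complex dimension three.
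\end{abstract}

\maketitle

\section{Introduction}

A Hermitian metric $\omega$ on a compact complex manifold $M$ of complex dimension $n\geq 2$ is called {\em balanced hyperbolic} if $d\omega^{n-1}=0$ and, on the universal cover of $M$,
$$
\omega^{n-1}=d\beta
$$
for some bounded form $\beta$. We also call $M$ balanced hyperbolic when it carries such a metric. The notion was introduced by Marouani and Popovici \cite{MP} as a non-K\"ahler counterpart of Gromov's K\"ahler hyperbolicity \cite{Gro}. They proved that it implies {\em divisorial hyperbolicity}, that is, the absence of non-degenerate holomorphic maps $\C^{n-1}\to M$ of subexponential growth. The strongest form of the condition occurs when $\omega^{n-1}$ is already exact on $M$. The metric is then called {\em degenerate balanced} (see \cite{Po}).

Few degenerate balanced manifolds are known. The two families discussed in \cite{MP} are the connected sums of copies of $S^3\times S^3$ with the metrics of Fu, Li and Yau \cite{FLY}, and the compact quotients of complex semisimple Lie groups studied by Yachou \cite{Ya}. The invariant balanced metrics on quotients of real semisimple groups found in \cite{GP} are degenerate as well, because a semisimple Lie algebra has no cohomology in codegree two. In all these examples the fundamental group is either trivial or non-amenable.

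\medskip
Here we consider {\em complex solvmanifolds}. These are compact quotients $M=\Gamma\backslash G$, where $G$ is a simply connected solvable Lie group with a left-invariant complex structure $J$ and $\Gamma$ is a lattice. Their fundamental groups are infinite and amenable, so none of them is K\"ahler hyperbolic. Many of them are balanced (see for instance \cite{FOU}), but nilmanifolds, complex parallelizable solvmanifolds and Oeljeklaus--Toma manifolds are never balanced hyperbolic (see Corollary \ref{never} and Theorem \ref{twostep}). As far as we know, it has been open whether any solvmanifold is balanced hyperbolic. Our first result settles this problem in every dimension.

\begin{theorem}\label{existence}
A balanced hyperbolic complex solvmanifold of complex dimension $n\geq 2$ exists if and only if $n\geq 3$. For $n=3$ and for every $n\geq 5$ there is one which is completely solvable, has holomorphically trivial canonical bundle, and has universal cover biholomorphic to $\C^n$.
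\end{theorem}

These manifolds are degenerate balanced. Hence they have no complex hypersurfaces and, by \cite{MP}, they are divisorially hyperbolic. We will also see that the derived length of $G$ can be arbitrarily large, and that the smooth manifold underlying a Nakamura threefold has a balanced hyperbolic complex structure.

\medskip
Let $\g$ be the Lie algebra of $G$. The {\em weights} of a real $\g$-module $E$ are the characters $\g\to\C$ which appear on the diagonal when $E_\C$ is put in triangular form. A weight is {\em real} if it takes values in $\R$, and {\em imaginary} if it takes values in $i\R$; the zero weight is both. When $\g$ is $2$-step solvable, the weights decide the question. Set
$$
D=\{(z,z')\in\C^2\,:\,z\neq\overline{z'}\}.
$$
This domain is the complement of a totally real plane, and we denote its universal cover by $\widetilde D$.

\begin{theorem}\label{twostep}
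Let $M=\Gamma\backslash G$ be a complex solvmanifold of complex dimension $n\geq2$ such that $V=[\g,\g]$ is abelian, and let $U=V\cap JV$. The following are equivalent:
\begin{enumerate}
\item[1)] $M$ is balanced hyperbolic;
\item[2)] $M$ carries no non-zero closed positive $(1,1)$-current;
\item[3)] $V+JV=\g$ (so that $U$ is an ideal), no weight of $V$ is imaginary, and no weight of $V/U$ is real.
\end{enumerate}
In this case the universal cover of $M$ is biholomorphic to $\widetilde D^{\,s}\times\C^{n-2s}$ for some $s$ with $0<2s<n$.
\end{theorem}

In the last section we treat the lowest possible dimension, with no assumption on the derived length.

\begin{theorem}\label{three}
Let $M=\Gamma\backslash G$ be a complex solvmanifold of complex dimension $3$. Then $M$ is balanced hyperbolic if and only if it carries no non-zero closed positive $(1,1)$-current. This happens if and only if there is a basis $\varphi^1,\varphi^2,\varphi^3$ of invariant $(1,0)$-forms satisfying one of the following systems:
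\begin{enumerate}
\item[(A)] $d\varphi^1=-\alpha\,\theta\wedge\varphi^1$, \ $d\varphi^2=\bar\alpha\,\theta\wedge\varphi^2$, \ $d\varphi^3=i(\varphi^1\wedge\bar\varphi^2+\varphi^2\wedge\bar\varphi^1)$,\\
where $\theta=\im\varphi^3$ and $\alpha\in\C$ has real part $1$;

\vspace{0.1cm}
\item[(B)] $d\varphi^1=-\chi\wedge\varphi^1$, \ $d\varphi^2=-\bar\chi\wedge\varphi^2$, \ $d\varphi^3=(\re\chi+i\nu)\wedge\varphi^3$,\\
where $\chi=\varphi^1-\bar\varphi^2$ and $\nu$ is a real linear combination of $\re\chi$ and $\im\chi$.
\end{enumerate}
Both types occur.
\end{theorem}

The Lie algebra of type (A) with $\alpha=1$ appears in the classification of Fino, Otal and Ugarte \cite{FOU}, where it is shown to admit balanced metrics. The new point for that algebra is the exactness of $\omega^2$. When $n\geq4$ and the derived length is at least three we do not obtain a classification, but only the finite-dimensional criterion of Proposition \ref{reduction}.

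The main tool is the fact that a closed $2$-form cannot pair two weight spaces of an abelian ideal unless their weights are opposite. Fino, Kasuya and Vezzoni \cite{FKV} used this to find one complex line on which every closed $2$-form vanishes, and thereby to exclude taming symplectic forms. We need a stronger conclusion: a closed $2$-form which is non-negative on all complex lines must vanish on all of them. Our lattices come from units of number fields, as in the construction of Oeljeklaus and Toma \cite{OT}.

\section{Preliminary results on closed forms and weights}

From now on $\g$ is solvable and $J$ is a complex structure on $\g$. Thus the $(-i)$-eigenspace $\g^{0,1}$ of $J$ is a subalgebra of $\g_\C$ or, equivalently,
\begin{equation}\label{integrable}
[JX,JY]=[X,Y]+J[JX,Y]+J[X,JY]
\end{equation}
for all $X,Y\in\g$. We use the convention $d\varphi(X,Y)=-\varphi([X,Y])$. A $2$-form $\Omega$ on $\g$ is closed if and only if
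\begin{equation}\label{closed}
\Omega([X,Y],Z)+\Omega([Y,Z],X)+\Omega([Z,X],Y)=0
\end{equation}
for all $X,Y,Z\in\g$.

\subsection{Reduction to the Lie algebra}
For a real $2$-form $\Omega$ on $\g$ put
$$
q_\Omega(X)=\Omega(X,JX).
$$
This is the $J$-invariant quadratic form associated with $\Omega^{1,1}$.

\begin{defn}
A closed real $2$-form $\Omega$ on $\g$ is {\em semi-taming} if $q_\Omega\geq0$ and $q_\Omega$ is not identically zero.
\end{defn}

Every non-zero closed semi-positive $(1,1)$-form is semi-taming. We will often use that, when $q_\Omega\geq 0$, the zero set of $q_\Omega$ is a $J$-invariant linear subspace, namely the kernel of the polar form of $q_\Omega$.

The next proposition combines two standard arguments. One is the vanishing of hyperbolic classes for amenable groups (see \cite{BK}), and the other is the duality between positive cones used by Michelsohn \cite{Mi}.

\begin{prop}\label{reduction}
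For a complex solvmanifold $M=\Gamma\backslash G$ of complex dimension $n\geq2$ the following are equivalent:
\begin{enumerate}
\item[1)] $M$ is balanced hyperbolic;
\item[2)] $M$ admits a degenerate balanced metric;
\item[3)] $\g$ has no semi-taming form.
\end{enumerate}
In this case $M$ carries no non-zero closed positive $(1,1)$-current.
\end{prop}

\begin{proof}
Clearly 2) implies 1). Conversely, let $\omega^{n-1}=d\beta$ on $G$ with $\beta$ bounded. The solvable group $\Gamma$ has a sequence of right F\o lner sets $F_j$. The forms
$$
\beta_j=\frac1{|F_j|}\sum_{\gamma\in F_j}\gamma^*\beta
$$
are uniformly bounded primitives of $\omega^{n-1}$, and $\gamma^*\beta_j-\beta_j\to0$ uniformly for each $\gamma\in\Gamma$. Any weak-$*$ limit point in $L^\infty$ is therefore $\Gamma$-invariant, and it is a primitive of $\omega^{n-1}$ in the sense of currents. Since currents compute de Rham cohomology, 2) follows.

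Assume 2). A semi-taming form $\Omega$ would give the contradiction
$$
0=\int_M\Omega\wedge\omega^{n-1}=\int_M\Omega^{1,1}\wedge\omega^{n-1}>0.
$$
So 3) holds. The same argument excludes non-zero closed positive $(1,1)$-currents.

Finally, assume that 2) fails. Every strictly positive $(n-1,n-1)$-form is the $(n-1)$-th power of a Hermitian metric \cite{Mi}. Hence the subspace $B=d(\bigwedge^{2n-3}\g^*)$ does not meet the open convex cone $P$ of strictly positive forms in $\bigwedge^{n-1,n-1}_\R\g^*$. So there is a linear functional on $\bigwedge^{n-1,n-1}_\R\g^*$ which is positive on $P$ and vanishes on the intersection with $B$. Extend it to a functional on $\bigwedge^{2n-2}\g^*$ vanishing on $B$, and write it as the wedge product with a real $2$-form $\Omega$. Then $\Omega^{1,1}$ is semi-positive and non-zero. As $G$ has a lattice, $\g$ is unimodular and every $(2n-1)$-form on $\g$ is closed. Thus $d\Omega\wedge\Psi=-\Omega\wedge d\Psi=0$ for all $\Psi\in\bigwedge^{2n-3}\g^*$. Hence $\Omega$ is closed, and so it is semi-taming.
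\end{proof}

\subsection{Weights}
The first lemma is a semi-definite version of the weight argument of \cite{FKV}.

\begin{lemma}\label{ideal}
Let $\mathfrak i$ be a $J$-invariant ideal of $\g$ on which every $\ad_X$, $X\in\g$, commutes with $J$. Assume that no weight of $\mathfrak i$ is imaginary. If $\Omega$ is a closed real $2$-form with $q_\Omega\geq0$, then $q_\Omega$ vanishes on $\mathfrak i$.
\end{lemma}

\begin{proof}
For $Y\in\mathfrak i$ we have $[Y,JY]=J[Y,Y]=0$. Applying \eqref{closed} to $X,Y,JY$ we get
$$
\Omega([X,Y],JY)+\Omega(Y,J[X,Y])=0.
$$
So the restriction of $q_\Omega$ to $\mathfrak i$ is $\g$-invariant. On the quotient of $\mathfrak i$ by the zero set of $q_\Omega$, the algebra $\g$ acts by operators which are skew-symmetric for a positive definite form. All the weights of this quotient are imaginary, so the quotient is zero.
\end{proof}

The second lemma produces obstructions.

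\begin{lemma}\label{eigen}
Assume that $\g\neq0$ has no non-zero closed semi-positive $(1,1)$-form. Let $\n$ be a nilpotent ideal containing $[\g,\g]$, and put
$$
W=(\n_\C\cap\g^{0,1})+[\n,\n]_\C .
$$
Then:
\begin{enumerate}
\item[1)] $\n+J\n=\g$, and $W$ is a proper $\g$-submodule of $\n_\C$.
\item[2)] Let $\varphi\neq0$ be a linear form on $\n_\C$ which vanishes on $W$ and satisfies $\varphi([X,Y])=\chi(X)\varphi(Y)$ for all $X\in\g$, $Y\in\n$ and some character $\chi$. Then $\varphi$ extends uniquely to a $(1,0)$-form on $\g$, and
$$
d\varphi=-\chi\wedge\varphi,\qquad \re\chi\neq0,\qquad \varphi(\n)=\C .
$$
\end{enumerate}
\end{lemma}

We call $\varphi$ as in 2) an {\em eigenform} of weight $\chi$. By 1) and Lie's theorem, an eigenform always exists.

\begin{proof}
If $\n+J\n\neq\g$, there is a non-zero $(1,0)$-form $\varphi$ vanishing on $\n$. It is closed, and so is $i\varphi\wedge\bar\varphi$, contrary to the assumption. Hence $\n+J\n=\g$, that is, $\g_\C=\n_\C+\g^{0,1}$. Both summands preserve $W$. The subalgebra $\n_\C\cap\g^{0,1}$ contains no non-zero real vector, so it is proper in the nilpotent Lie algebra $\n_\C$. It therefore does not surject onto $\n_\C/[\n,\n]_\C$. This proves 1).

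Extend $\varphi$ by zero on $\g^{0,1}$. Note that $\chi$ vanishes on $\n$, because $[\n,\n]\subset W$. The alternating form
$$
\varphi([X,Y])-\chi(X)\varphi(Y)+\chi(Y)\varphi(X)
$$
vanishes when $Y\in\n_\C$, and also when $X,Y\in\g^{0,1}$. Hence it vanishes identically, which means $d\varphi=-\chi\wedge\varphi$. It follows that
\begin{equation}\label{dphi}
d(i\varphi\wedge\bar\varphi)=-2\re\chi\wedge i\varphi\wedge\bar\varphi .
\end{equation}
The left-hand side is non-zero by assumption, so $\re\chi\neq0$.

Suppose that $\varphi(\n)$ is a real line. After scaling we may assume $\varphi(\n)=\R$, and then $\chi$ is real. The non-zero form $\im\varphi$ vanishes on $\n$ and hence is closed. Thus $\chi\wedge\im\varphi=0$, and $\chi$ is a multiple of $\im\varphi$. Then \eqref{dphi} vanishes, a contradiction.
\end{proof}

\begin{cor}\label{never}
A complex solvmanifold is not balanced hyperbolic if all the weights of $\g$ are imaginary, or if $[\g,\g]$ is $J$-invariant. In particular this applies to nilmanifolds and to complex parallelizable solvmanifolds.
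\end{cor}

\begin{proof}
Combine Proposition \ref{reduction} with Lemma \ref{eigen} for $\n=[\g,\g]$.
\end{proof}

\section{Proof of Theorem \ref{existence}}\label{sec:existence}

We construct two families. In both, $G$ acts on $\C^n$ by complex affine transformations and some orbit map $G\to\C^n$ is a local diffeomorphism. We take for $J$ the pull-back of the standard complex structure, which is left-invariant and integrable.

\subsection{Extensions of Heisenberg groups}\label{heis}
Let $k\geq1$. On $\C^k\times\C^k$ consider the Hermitian form of signature $(k,k)$
$$
h(w,c)=w_+\cdot\bar c_-+w_-\cdot\bar c_+ .
$$
For $c\in\C^{2k}$ and $x,t\in\R$, define transformations of $\C\times\C^{2k}$ by
$$
\begin{aligned}
N_{c,x}(\tau,w)&=\bigl(\tau+ih(w,c)+\tfrac i2h(c,c)+x,\ w+c\bigr),\\
F_t(\tau,w)&=(\tau+it,\ e^tw_+,\ e^{-t}w_-).
\end{aligned}
$$
They satisfy
\begin{equation}\label{law}
N_{c,x}N_{c',x'}=N_{c+c',\,x+x'+\im h(c,c')},\qquad F_tN_{c,x}F_{-t}=N_{(e^tc_+,e^{-t}c_-),\,x}.
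\end{equation}
So they generate a completely solvable group $G_k$, which is a semidirect product of $\R$ with a Heisenberg group. Since
$$
N_{c,x}F_t(0)=\bigl(x+it+\tfrac i2h(c,c),\ c\bigr),
$$
the group $G_k$ acts simply transitively on $\C^{2k+1}$. It preserves the standard holomorphic volume form.

Let $\varepsilon=(3+\sqrt5)/2$. Write $a\mapsto a'$ for the Galois conjugation of $\Z[\varepsilon]$, so that $\varepsilon'=\varepsilon^{-1}$. The set
\begin{equation}\label{lattice}
L=\{(a+ib,\ a'+ib')\,:\,a,b\in\Z[\varepsilon]\}
\end{equation}
is a lattice in $\C^2$, and it is preserved by $\operatorname{diag}(\varepsilon,\varepsilon^{-1})$. For $k=1$, the value of $\im h$ on the elements of $L$ given by $(a,b)$ and $(p,r)$ is the trace of $bp'-ar'$, which is an integer. By \eqref{law}, the elements
$$
N_{c,x}F_t,\qquad c\in L^k,\quad x\in\Z,\quad t\in\Z\log\varepsilon,
$$
therefore form a lattice $\Gamma_k$ in $G_k$. The solvmanifold $M_k=\Gamma_k\backslash G_k$ has complex dimension $2k+1$, trivial canonical bundle, and universal cover $\C^{2k+1}$.

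\begin{lemma}\label{heislemma}
The Lie algebra $\g_k$ of $G_k$ has no semi-taming form.
\end{lemma}

\begin{proof}
We have $\g_k=\R T\oplus\R Z\oplus\D_+\oplus\D_-$, where $\D_\pm=\C^k$ are $J$-invariant, $Z$ is central and $JZ=T$. The other brackets are
$$
[T,Y]=\pm Y\quad(Y\in\D_\pm),\qquad [Y,Y']=2\im h(Y,Y')\,Z\quad(Y,Y'\in\D_+\oplus\D_-).
$$
Let $\Omega$ be a closed real $2$-form. Each $\D_\pm$ is abelian, so \eqref{closed} applied to $T,Y,JY$ gives $q_\Omega(Y)=0$ for $Y\in\D_\pm$. Next choose $Y\in\D_+$ and $Y'\in\D_-$ with $[Y,Y']=Z$. Then \eqref{closed} applied to $T,Y,Y'$ gives $q_\Omega(Z)=\Omega(Z,T)=0$. If $q_\Omega\geq0$, its zero set is a $J$-invariant subspace containing $\D_+$, $\D_-$ and $Z$. So it is all of $\g_k$.
\end{proof}

\subsection{Totally imaginary number fields}\label{fields}
Let $s,t\geq1$, and let $K$ be a number field of degree $2(s+t)$ without real embeddings. For instance, $K$ may be generated by a root of $x^{2(s+t)}+2$. Choose pairwise non-conjugate embeddings $\sigma_1,\dots,\sigma_{s+t}$ of $K$ in $\C$. Together they embed the ring of integers $\mathcal O_K$ as a lattice in $\C^{s+t}$.

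By Dirichlet's theorem, the vectors $(\log|\sigma_j(u)|)_j$ with $u\in\mathcal O_K^*$ form a lattice in the hyperplane $\sum x_j=0$ of $\R^{s+t}$. A lattice is Zariski dense, so we can choose units $u_1,\dots,u_s$ such that
\begin{equation}\label{units}
\det\bigl(\log|\sigma_k(u_m)|\bigr)_{1\leq k,m\leq s}\neq0,\qquad |\sigma_{s+j}(u_1)|\neq1\quad(1\leq j\leq t).
\end{equation}
Choose $\ell_m\in\C^s$ whose $k$-th coordinate is a logarithm of $\sigma_k(u_m)$. Let $e_1,\dots,e_s$ be the standard basis of $\C^s$. By \eqref{units}, the $2s$ vectors $\ell_m$ and $2\pi ie_k$ form a real basis of $\C^s$, so they generate a lattice $\Lambda$. Choose real-linear maps $\mu_j:\C^s\to\C$ with
$$
e^{\mu_j(\ell_m)}=\sigma_{s+j}(u_m),\qquad e^{\mu_j(2\pi ie_k)}=1 .
$$
By \eqref{units} again, $\re\mu_j\neq0$ for every $j$.

Let $G_{s,t}=\C^s\ltimes(\C^s\times\C^t)$, where $a\in\C^s$ acts by
$$
\operatorname{diag}\bigl(e^{a_1},\dots,e^{a_s},e^{\mu_1(a)},\dots,e^{\mu_t(a)}\bigr).
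$$
Then $\Gamma_{s,t}=\Lambda\ltimes\mathcal O_K$ is a lattice in $G_{s,t}$. An element $(a,v,y)$ of $G_{s,t}$ acts on $\C^s\times\C^s\times\C^t$ by
$$
z_k\mapsto e^{a_k}z_k+v_k,\qquad z_k'\mapsto e^{\bar a_k}z_k'+\bar v_k,\qquad w_j\mapsto e^{\mu_j(a)}w_j+y_j .
$$
Along the orbit of the point $z_k=1$, $z'=0$, $w=0$ we have $z_k-\overline{z_k'}=e^{a_k}$. So the orbit map is the universal covering of $D^s\times\C^t$. We obtain a complex solvmanifold $M_{s,t}=\Gamma_{s,t}\backslash G_{s,t}$ of complex dimension $2s+t$.

\begin{lemma}\label{fieldlemma}
The Lie algebra $\g_{s,t}$ of $G_{s,t}$ has no semi-taming form.
\end{lemma}

\begin{proof}
Let $\Omega$ be closed with $q_\Omega\geq0$. By Lemma \ref{ideal}, $q_\Omega$ vanishes on the ideal $\C^t$.

Fix $k$ and consider the subalgebra given by the coordinates $a_k$ and $v_k$. Write its elements as $A(a)+B(v)$ with $a,v\in\C$, so that $[A(a),B(v)]=B(av)$. The differential of the orbit map sends $A(a)+B(v)$ to $(a+v,\bar v)$. Hence
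$$
JB(v)=A(2iv)-B(iv).
$$
Applying \eqref{closed} to $A(1),B(v),B(v')$ and to $A(1),A(a),B(v)$, we find
$$
\Omega(B(v),B(v'))=0,\qquad\Omega(A(a),B(v))=\Omega(A(1),B(av)).
$$
Therefore $q_\Omega(B(v))=-\Omega(A(1),B(2iv^2))$. This expression changes sign when $v$ is replaced by $iv$, so it is zero. The vectors $B(v)$ and $JB(v)$ span the subalgebra. As $k$ is arbitrary, $q_\Omega=0$.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem $\ref{existence}$]
On a compact surface an exact Hermitian metric $\omega$ would satisfy $\int\omega^2=0$. So Proposition \ref{reduction} excludes $n=2$. For $n\geq3$, the manifold $M_{1,n-2}$ is balanced hyperbolic by Lemma \ref{fieldlemma} and Proposition \ref{reduction}.

For the second statement, take $M_k$ if $n=2k+1\geq3$, and $M_1\times M_k$ if $n=2k+4\geq6$. A semi-taming form on a product restricts to a semi-taming form on at least one factor. So these manifolds are balanced hyperbolic by Lemma \ref{heislemma} and Proposition \ref{reduction}.
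\end{proof}

\section{Examples}

In this section we make the three-dimensional metrics explicit and we give two variants of the constructions above.

\begin{ex}[Explicit metrics]\label{explicit}
Suppose that (A) or (B) of Theorem \ref{three} holds. Put $E_j=i\varphi^j\wedge\bar\varphi^j$ and
$$
\omega=E_1+E_2+E_3,\qquad \gamma=i(\varphi^1\wedge\bar\varphi^2+\varphi^2\wedge\bar\varphi^1).
$$
Then $\gamma\wedge E_1=\gamma\wedge E_2=0$ and $\gamma^2=-2E_1\wedge E_2$. We use the following identity. If $E$ is a $(1,1)$-form with $dE=\kappa\,\theta\wedge E$, for a real constant $\kappa$ and a closed real $1$-form $\theta$, then
$$
i\partial\bar\partial E=\bigl(\kappa^2\,i\theta^{1,0}\wedge\theta^{0,1}+\kappa\,i\partial\theta^{0,1}\bigr)\wedge E .
$$

In case (A) we have $dE_1=-2\theta\wedge E_1$ and $dE_2=2\theta\wedge E_2$, while
$$
i\theta^{1,0}\wedge\theta^{0,1}=\tfrac14E_3,\qquad i\partial\theta^{0,1}=-\tfrac12\gamma .
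$$
Hence $i\partial\bar\partial E_j=E_j\wedge E_3$ for $j=1,2$. Moreover $i\partial\bar\partial E_3=-\gamma^2=2E_1\wedge E_2$. Thus
\begin{equation}\label{exactA}
\omega^2=i\partial\bar\partial\,(2E_1+2E_2+E_3).
\end{equation}

In case (B) put $\theta=\re\chi$. Then $dE_1=-2\theta\wedge E_1$ and $dE_3=2\theta\wedge E_3$, while
$$
i\theta^{1,0}\wedge\theta^{0,1}=\tfrac14(E_1+E_2-\gamma),\qquad i\partial\theta^{0,1}=\tfrac12\gamma .
$$
Hence $i\partial\bar\partial E_1=E_1\wedge E_2$ and $i\partial\bar\partial E_3=(E_1+E_2)\wedge E_3$. Thus
\begin{equation}\label{exactB}
\omega^2=i\partial\bar\partial\,(2E_1+2E_3).
\end{equation}

The manifold $M_1$ is of type (A) with $\alpha=1$. Indeed, with $t=\im\tau-\re(w_+\bar w_-)$, we can take
$$
\varphi^1=e^{-t}dw_+,\qquad\varphi^2=e^{t}dw_-,\qquad\varphi^3=d\tau-i(\bar w_-dw_++\bar w_+dw_-).
$$
The manifolds $M_{1,1}$ are of type (B), with
$$
\varphi^1=e^{-a}dz,\qquad \varphi^2=e^{-\bar a}dz',\qquad \varphi^3=e^{-\mu_1(a)}dw,\qquad \chi=da .
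$$
Here $\re\mu_1(a)=-\re a$, because $|\sigma_1(u_1)\sigma_2(u_1)|=1$.
\end{ex}

\begin{ex}[Nakamura manifolds]
In Section \ref{fields} take $s=t=1$, $K=\Q(i,\sqrt5)$ and $u_1=\varepsilon$, with $\sigma_1(\varepsilon)=\varepsilon$ and $\sigma_2(\varepsilon)=\varepsilon^{-1}$. We may choose $\ell_1=\log\varepsilon$ and $\mu_1(a)=-a$. Then $G_{1,1}$ is the complex Lie group $\C\ltimes\C^2$ in which $a$ acts by $\operatorname{diag}(e^a,e^{-a})$. With its bi-invariant complex structure, $\Gamma_{1,1}\backslash G_{1,1}$ is one of the complex parallelizable threefolds of Nakamura \cite{Na}, and it is not balanced hyperbolic by Corollary \ref{never}. With the complex structure of Section \ref{fields}, the same smooth manifold is balanced hyperbolic.
\end{ex}

\begin{ex}[Arbitrary derived length]
Let $\mathfrak m$ be a positively graded nilpotent Lie algebra over $\Q$. Let $H$ be the simply connected complex Lie group with Lie algebra $\mathfrak m\otimes\C$, and let $\delta_r$ be its dilations. Form
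$$
G=G_1\ltimes(H\times H),
$$
where $N_{c,x}F_t\in G_1$ acts by $(\delta_{e^t},\delta_{e^{-t}})$. This group acts holomorphically and simply transitively on $\C^3\times H\times H$, which defines $J$.

Choose a homogeneous basis of $\mathfrak m$ and multiply it by a sufficiently divisible integer. Then, by the Baker--Campbell--Hausdorff formula, the elements whose coordinates lie in the ring $L\subset\C^2$ of \eqref{lattice} exponentiate to a lattice of $H\times H$. This lattice is preserved by $\Gamma_1$, so $G$ has a lattice.

Let $\Omega$ be closed with $q_\Omega\geq0$. Then $q_\Omega$ vanishes on the Lie algebra of $H\times H$ by Lemma \ref{ideal}, and on $\g_1$ by Lemma \ref{heislemma}. So the resulting solvmanifold is balanced hyperbolic. Taking for $\mathfrak m$ the strictly upper triangular matrices of increasing size, we get examples of unbounded derived length.
\end{ex}

\section{Proof of Theorem \ref{twostep}}\label{sec:twostep}

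In this section $V=[\g,\g]$ is abelian and $U=V\cap JV$. The operators $\ad_X|_V$, $X\in\g$, commute with each other.

Assume for the moment that $V+JV=\g$. For $v,w\in V$, equation \eqref{integrable} reads
\begin{equation}\label{JJ}
[Jv,Jw]=J\bigl([Jv,w]-[Jw,v]\bigr).
\end{equation}
In particular $[Jv,w]-[Jw,v]\in U$. Taking $w=u\in U$, so that $[Ju,v]=0$, we obtain $[Jv,u]\in U$ and $[Jv,Ju]=J[Jv,u]$. Thus $U$ is an ideal on which $\g$ acts complex-linearly. Moreover, the formula
$$
v\cdot w=[Jv,w]\mod U
$$
defines a commutative product on $\A=V/U$. It is associative, because the multiplication operators commute. This is the algebra which Andrada, Barberis and Dotti \cite{ABD} attach to the abelian complex structure induced on $\g/U$. Related decompositions of $2$-step solvable Lie algebras with a complex structure are studied in \cite{FS,FG}.

The main step is the following.

\begin{prop}\label{nosemi}
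If condition $3)$ of Theorem $\ref{twostep}$ holds, then $\g$ has no semi-taming form.
\end{prop}

\begin{proof}
No weight of $\A$ is zero, so multiplication by a generic element of $\A$ is invertible. Hence $\A$ has a unit.

Write $V=V_1\oplus V_2$, where $(V_1)_\C$ is the sum of the generalized weight spaces for the weights which occur in $\A$, and $(V_2)_\C$ is the sum of the others. Then $V_2\subset U$, and $V_1$ maps onto $\A$. The subspace $U_1=U\cap V_1$ is $J$-invariant, since $J$ commutes with the action of $\g$ on $U$. Choose $e\in V_1$ representing the unit of $\A$, and put
$$
S=\ad_{Je}|_{V_1}.
$$
As $Je$ acts on $\A$ as the identity, the only eigenvalue of $S$ is $1$.

Let $\Omega$ be a closed real $2$-form with $q_\Omega\geq0$. By Lemma \ref{ideal}, $q_\Omega$ vanishes on $U$. Since $\g=V+JV$ and $V=V_1+U$, it is enough to show that $q_\Omega$ vanishes on $V_1$. Below, $v$ and $w$ denote elements of $V_1$.

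Equation \eqref{closed} for $Je,v,w$ gives $\Omega(Sv,w)+\Omega(v,Sw)=0$. No two eigenvalues of $S$ have sum zero, so
\begin{equation}\label{isotropic}
\Omega(V_1,V_1)=0 .
\end{equation}
By \eqref{JJ} we have $[Je,Jv]\in JU_1\subset V_1$. Hence \eqref{closed} for $Je,Jv,w$, together with \eqref{isotropic}, gives
$$
\Omega(Jv,Sw)=\Omega(Je,[Jv,w]).
$$
Define $f\in V_1^*$ by $f(Sw)=\Omega(Je,w)$. Since $S$ is invertible and commutes with $\ad_{Jv}$ on $V_1$, the last identity becomes $\Omega(Jv,w)=f([Jv,w])$. The polar form of $q_\Omega$ on $V_1$ is therefore
$$
b(v,w)=-\tfrac12f\bigl([Jv,w]+[Jw,v]\bigr).
$$

If $u\in U_1$, then $u$ lies in the kernel of $b$ and $[Ju,e]=0$. So $0=b(e,u)=-\frac12f(Su)$. As $S(U_1)=U_1$, we conclude that $f$ vanishes on $U_1$. Thus $f$ and $b$ descend to $\A=V_1/U_1$, where
$$
b(v,w)=-f(v\cdot w).
$$
By associativity and commutativity, all the multiplication operators are self-adjoint for the semi-definite form $b$. If $b$ were non-zero, they would have a common real eigenvector in $\A/\ker b$. Then $\A$ would have a real weight, contrary to 3). Hence $b=0$.
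\end{proof}

\begin{proof}[Proof of Theorem $\ref{twostep}$]
By Propositions \ref{nosemi} and \ref{reduction}, 3) implies 1) and 1) implies 2).

Assume 2). Then $\g$ has no non-zero closed semi-positive $(1,1)$-form, so Lemma \ref{eigen} applies with $\n=V$. It gives $V+JV=\g$, and here $W=U^{0,1}$. The weights of $W$ are the conjugates of those of $U^{1,0}$, which embeds in $V_\C/W$. So an imaginary weight of $V$ would give an imaginary weight of $V_\C/W$. Since the operators commute, there would be an eigenform of that weight, which Lemma \ref{eigen} forbids. Similarly, a real weight of $V/U$ would give an eigenform $\varphi$ with $\varphi(V)=\R$, which is also forbidden. This proves 3).

It remains to identify the universal cover. Let $Q$ be the complex vector space $(\g,J)$. Define
$$
\lambda(X)(v+Jw)=[X,v]+J[X,w],\qquad X\in\g,\quad v,w\in V.
$$
This is well defined, because $\g$ acts complex-linearly on $U$. The operators $\lambda(X)$ are complex-linear, commute with each other, and vanish for $X\in V$. By \eqref{JJ},
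$$
[X,Y]=\lambda(X)Y-\lambda(Y)X .
$$
Hence sending $X$ to the affine map $p\mapsto\lambda(X)p+X$ is a Lie algebra homomorphism. It integrates to a complex affine action of $G$ on $Q$, and the orbit map of the origin is a local biholomorphism.

The orbit of $p=v_0+Jw_0$ is open exactly when $X\mapsto\lambda(X)p+X$ is invertible. This map is the identity on $V$. On $\g/V$, identified with $\A$ by $Jv\mapsto v$, it is multiplication by $1+w_0$.

Since $\A$ has no real weight, all its residue fields are isomorphic to $\C$. Let $\epsilon_1,\dots,\epsilon_s:\A\to\C$ be homomorphisms, one for each maximal ideal. The functions
$$
z_k=\epsilon_k(v_0)+i\epsilon_k(w_0),\qquad z_k'=\overline{\epsilon_k(v_0)}+i\,\overline{\epsilon_k(w_0)}
$$
are independent complex-linear forms on $Q$, and $z_k-\overline{z_k'}=2i\epsilon_k(w_0)$. So the union of the open orbits is the set where $z_k-\overline{z_k'}\neq-2i$ for all $k$. This set is affinely isomorphic to $D^s\times\C^{n-2s}$. It is connected, hence a single orbit, and $G$ is its universal cover.

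Finally, $V+JV=\g$ gives
\begin{equation}\label{dimension}
n=\dim_\R\A+\dim_\C U .
\end{equation}
It also gives $\A\neq0$, since $V\neq\g$. The trace of $\ad_{Je}$ on $\A$ is positive and $\g$ is unimodular, so $U\neq0$. Therefore $0<2s\leq\dim_\R\A<n$.
\end{proof}

\section{Six-dimensional solvmanifolds}

In this section we prove Theorem \ref{three}. Let $\n$ be the nilradical of $\g$ and let $N$ be the corresponding subgroup of $G$. By a theorem of Mostow, $\Gamma\cap N$ is a lattice in $N$. It then meets the center of $N$, and each term of the lower central series of $N$, in a lattice (see \cite[Chapters II and III]{Ra}). Let $E$ be a quotient of two of the corresponding ideals of $\n$. Then $\operatorname{Ad}(\Gamma)$ preserves a lattice in $E$. So the homomorphism $g\mapsto\log|\det\operatorname{Ad}(g)|_E|$ vanishes on the cocompact subgroup $\Gamma$, and hence on $G$. Therefore
\begin{equation}\label{trace}
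\operatorname{tr}\bigl(\ad_X|_E\bigr)=0\quad\mbox{for all }X\in\g .
\end{equation}

The theorem follows from the next two propositions. In both we assume that $M=\Gamma\backslash G$ has complex dimension $3$ and carries no non-zero closed positive $(1,1)$-current. In particular Lemma \ref{eigen} applies.

\begin{prop}\label{propB}
If $\n$ is abelian, then {\rm(B)} holds.
\end{prop}

\begin{proof}
The ideal $V=[\g,\g]\subset\n$ is abelian, so Section \ref{sec:twostep} applies. We saw there that $\dim_\R\A\geq2$ and $U\neq0$. By \eqref{dimension}, there is an algebra isomorphism $\epsilon:\A\to\C$, and $\dim_\C U=1$.

Put $\chi(v+Jw)=\epsilon(w)$, and let $\mu$ be the weight of $U^{1,0}$. The weights of $V_\C/U^{0,1}$ are $\chi$, $\bar\chi$ and $\mu$. Unimodularity gives $\re\mu=-\re\chi$, so the three weights are distinct. By Lemma \ref{eigen}, the corresponding eigenforms give a basis of $(1,0)$-forms with
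$$
d\varphi^1=-\chi\wedge\varphi^1,\qquad d\varphi^2=-\bar\chi\wedge\varphi^2,\qquad d\varphi^3=-\mu\wedge\varphi^3 .
$$
We may normalize $\varphi^1|_V=\epsilon/2i$ and $\varphi^2|_V=-\bar\epsilon/2i$. Then $\varphi^1-\bar\varphi^2=\chi$. The form $\im\mu$ vanishes on $V$, which has codimension two, so it is a combination of $\re\chi$ and $\im\chi$. This is (B) with $\nu=-\im\mu$.
\end{proof}

\begin{prop}\label{propA}
If $\n$ is not abelian, then {\rm(A)} holds.
\end{prop}

\begin{proof}
Let $\varphi$ be an eigenform for $\n$, of weight $\chi$. By Lemma \ref{eigen} we have $\re\chi\neq0$. In particular $\g$ is not nilpotent, and $\dim\n\leq5$. Choose $X_0\in\g$ with $\re\chi(X_0)=1$.

\medskip
\noindent{\em Step $1$: the nilradical.}
Put $E=\n/[\n,\n]$, so that $\dim E\leq4$. The map $\varphi:E\to\C$ is surjective and equivariant. Hence at least two eigenvalues of $\ad_{X_0}$ on $E$, counted with multiplicity, have real part $1$. By \eqref{trace} we get $\dim E\geq3$.

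Suppose that $\dim E=3$. Then the real parts of the eigenvalues on $E$ are $1,1,-2$, and those on $\bigwedge^2E$ are $2,-1,-1$. The module $[\n,\n]/[\n,[\n,\n]]$ is a quotient of $\bigwedge^2E$ of dimension $1$ or $2$. Its trace cannot vanish, which contradicts \eqref{trace}.

So $\dim E=4$, $\dim\n=5$ and $[\n,\n]=\R Z$ for some $Z$. By \eqref{trace}, $Z$ is central in $\g$. The bracket therefore defines a non-zero $\g$-invariant $2$-form on $E$. If this form is non-degenerate, the spectrum of $\ad_{X_0}$ on $E$ is symmetric about the origin. Otherwise its kernel is the image of the center of $\n$ and has dimension two. Then \eqref{trace} applies to the kernel and to the quotient of $E$ by it, and the spectrum is again symmetric. In both cases the real parts of the eigenvalues on $E$ are $1,1,-1,-1$.

\medskip
\noindent{\em Step $2$: the complex structure.}
The subspace $\D=\n\cap J\n$ is a hyperplane of $\n$. With $W$ as in Lemma \ref{eigen}, the space $W+\overline W=\D_\C+\C Z$ is $\g$-invariant. If $Z$ were in $\D$, a real linear form on $\n$ with kernel $\D$ would be an eigenform taking only real values on $\n$. This is impossible by Lemma \ref{eigen}.

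Hence $\n=\D\oplus\R Z$, and $T=JZ$ does not lie in $\n$. After rescaling $Z$ we may take $X_0=T$. Since $Z$ is central, \eqref{integrable} shows that $\ad_T$ commutes with $J$. The image of $\ad_T$ is thus a $J$-invariant subspace of $\n$, so it lies in $\D$. In particular $\ad_T$ preserves $\D\cong E$. By Step 1, the space $\D^{1,0}$ has a basis $Y_1,Y_2$ with
$$
[T,Y_j]=\alpha_jY_j,\qquad\re\alpha_1=1,\qquad\re\alpha_2=-1 .
$$

\medskip
\noindent{\em Step $3$: the brackets.}
We have $[Y_1,Y_2]\in\g^{1,0}\cap\C Z=0$. Since $[T,Z]=0$, the bracket $[Y_j,\overline Y_k]\in\C Z$ vanishes unless $\alpha_j+\bar\alpha_k=0$. So $[Y_1,\overline Y_1]=[Y_2,\overline Y_2]=0$. As $\n$ is not abelian, it follows that $[Y_1,\overline Y_2]\neq0$ and $\alpha_2=-\bar\alpha_1$. Rescale $Y_1$ so that $[Y_1,\overline Y_2]=-iZ$. The basis of $(1,0)$-forms dual to $Y_1$, $Y_2$, $\frac12(Z-iT)$ then satisfies (A) with $\alpha=\alpha_1$.
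\end{proof}

\begin{proof}[Proof of Theorem $\ref{three}$]
If $M$ is balanced hyperbolic, it has no non-zero closed positive $(1,1)$-current by Proposition \ref{reduction}. If $M$ has no such current, then (A) or (B) holds by Propositions \ref{propB} and \ref{propA}. If (A) or (B) holds, then $M$ has a degenerate balanced metric by \eqref{exactA} or \eqref{exactB}. Both types occur by Example \ref{explicit}.
\end{proof}

\end{document}
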